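# Sharp transport laws for the sparsely dephased Aubry-André-Harper model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spreading of a density excitation in an Aubry-André-Harper chain with dephasing on a sparse set of sites. All results are proved for the full Lindblad dynamics, at any dephasing rate $\gamma>0$. When the coupled sites are a distance $\lambda$ apart, transport is always diffusive, with $D\le 2J^2\lambda/\gamma$. In the delocalized phase $D$ is of order $\lambda$. In the localized phase we determine the time-averaged mean squared displacement at all times, up to factors subexponential in $\lambda$. This gives $D=e^{-\lambda/\xi+o(\lambda)}$ and a crossover time $e^{\lambda/\xi+o(\lambda)}$, where $\xi$ is the localization length. The previously proposed prefactor $\lambda^2$ fails at strong potential. When sites are coupled at random with probability $p$, diffusion gives way to subdiffusion exactly at $p_c=1-2J/W$, and we obtain the dynamical exponent below $p_c$. The main tool is a variational inequality that turns the classical master equation into a bound on the quantum dynamics.

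## I. Introduction

Localization is an interference effect, and its response to an environment is a basic question in quantum transport. The Aubry-André-Harper (AAH) chain [1] is a convenient setting for it. The chain localizes when the potential strength $W$ exceeds twice the hopping $J$, and all its eigenstates then share the localization length $\xi=1/\ln(W/2J)$ [1,2]. Isolated sites coupled to a bath also model the thermal inclusions that enter theories of avalanches and Griffiths effects [3].

Noise on every site is the best understood case. Diffusion has been proved for spatially homogeneous Markovian noise [4], and the onset of subdiffusion in fully dephased quasiperiodic lattices was studied recently [5]. A single noisy site in a localized chain produces logarithmic spreading [6,7]. Its profile was recently computed within a classical master equation, and numerics in the same work show that coherences cause deviations from that equation in the AAH chain [8].

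Less is known between these limits. Bhakuni, Lezama and Bar Lev [7] observed diffusion numerically for equally spaced coupled sites, and estimated $D\sim\lambda^2e^{-\lambda/\xi}$ from a classical hopping argument. For randomly placed sites, stationary currents show a transition to subdiffusion in the Anderson [9] and AAH [10] chains. The transition is explained by *assuming* that a noiseless segment of length $\ell$ acts as a series resistor of size $e^{\ell/\xi}$ [9] (see also [11]). To our knowledge, none of these laws has been derived from the Lindblad equation.

In this work we prove the exponential law of Ref. [7] and show that its prefactor does not hold at strong potential. We also find the law in the delocalized phase and a bound valid in all phases. For random coupling we prove the threshold and the spreading exponent.

Section II defines the model and maps it to a random walk. Section III states the results and derives them from a few estimates, which are proved in the appendices. Section IV discusses what remains open.

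## II. Model and methods

We set $J=1$ and consider free fermions on the infinite chain, with single-particle Hamiltonian

$$(H\psi)(x)=-\psi(x+1)-\psi(x-1)+W\cos(2\pi\beta x+\phi)\,\psi(x).$$

Here $W>0$, $\beta=(\sqrt5-1)/2$, and $\phi$ is uniformly distributed. We write $g=W/2$ and $\Lambda=\max(0,\ln g)$, so that $\Lambda=1/\xi$ in the localized phase.

Jump operators $\sqrt\gamma\,\hat n_s$ act on a set $S=\{s_k\}$ with $s_0=0$. The interval $(s_k,s_{k+1})$ is a *gap*, of length $\ell_k=s_{k+1}-s_k$. For *equal spacing*, $\ell_k=\lambda$. For *random coupling*, each nonzero site belongs to $S$ independently with probability $0<p<1$. The average over $\phi$ and $S$ is $\mathbb E$, and $\bar\ell=\mathbb E\ell_0$. Constants $c,C>0$ may depend on $W,\gamma,p$, but not on $\lambda,t,\phi$.

*Particle transport.* Let $\Pi$ project on $S$, and let $K=H-i\gamma\Pi/2$. The infinite-temperature density correlation function of Ref. [7] equals $p_t(x)/4$, where $p_t(x)=\langle x|\rho_t|x\rangle$ and

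$$\partial_t\rho=-iK\rho+i\rho K^\dagger+\gamma\sum_{s\in S}|s\rangle\langle s|\rho|s\rangle\langle s|,\qquad \rho_0=|0\rangle\langle0|. \tag{1}$$

We study the mean squared displacement and its time average,

$$R^2(t)=\mathbb E\sum_xx^2p_t(x),\qquad \bar R^2(t)=\frac1t\int_0^tR^2(u)\,du .$$

Transport is *diffusive* if, for some $0<D<\infty$, $R^2(t)/t\to2D$ and the averaged law of $x/\sqrt t$ tends to a centered Gaussian of variance $2D$.

*Quantum jumps.* We use the jump unraveling [12], obtained by iterating Duhamel's formula in the last term of Eq. (1). The wavefunction evolves with $e^{-iKt}$ until it collapses onto a coupled site, and then starts afresh. The collapse sites $Y_0=0,Y_1,\dots$ therefore form a Markov chain on $S$, with kernel

$$Q(x,y)=\gamma\int_0^\infty|\langle y|e^{-iKt}|x\rangle|^2dt=\frac{\gamma}{2\pi}\int|G(x,y;E)|^2dE,$$

where $G=(K-E-i0)^{-1}$. Related kernels appear in stationary transport [13]. Since $K$ is a symmetric matrix, so is $Q$, and Appendix A shows that $Q$ is stochastic on $S$.

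The chain is thus a resistor network. We put $Q_k=Q(s_k,s_{k+1})$. For a real function $f$ on $S$ we put $d_k=f(s_{k+1})-f(s_k)$ and

$$\mathcal E(f)=\langle f,(1-Q)f\rangle=\tfrac12\sum_{s,s'\in S}Q(s,s')\,[f(s)-f(s')]^2 .$$

*Known properties of the closed chain.* Let $\Sigma$ be the spectrum of $H$. Let $P(a,b)$ be the determinant of $H-E$ restricted to the sites $a<x<b$, with $P(a,a+1)=1$ and $P(a,a)=0$. Up to signs, these determinants are the entries of the transfer matrices. We use three published results.

* **(F1)** The Lyapunov exponent equals $\Lambda$ on $\Sigma$ [14]. By the uniform upper bound of Ref. [15], continuity and compactness, for each $\varepsilon>0$ there are $\delta,C_\varepsilon$ such that $|P(a,b)|\le C_\varepsilon e^{(\Lambda+\varepsilon)(b-a)}$ for all $\phi$ and all complex $E$ within $2\delta$ of $\Sigma$. We write $\Sigma_\delta$ for the real $\delta$-neighborhood of $\Sigma$.
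* **(F2)** For $W<2$, $\Sigma$ has measure $4-2W$ [16]. For almost every $E\in\Sigma$, the transfer matrices are bounded uniformly in length and phase [17].
* **(F3)** For $W>2$ and almost every $\phi$, $H$ has an orthonormal basis of real eigenfunctions $\psi_\alpha$ [2].

## III. Results

### A. *Coupling to equally spaced sites*

**Theorem 1.** For all $W,\gamma>0$ and $\lambda\ge1$, transport is diffusive and $D\le2\lambda/\gamma$. As $\lambda\to\infty$ at fixed $W$ and $\gamma$:

(a) If $W<2$, then $D\ge c\lambda$.

(b) If $W=2$, then $D=e^{o(\lambda)}$.

(c) If $W>2$, then, uniformly in $t>0$,

$$1+\bar R^2(t)=e^{o(\lambda)}\big(1+t\,e^{-\lambda/\xi}\big).$$

In particular, $D=e^{-\lambda/\xi+o(\lambda)}$.

At $\lambda=1$ the upper bound equals the diffusion constant $2/\gamma$ of the clean chain [18]. Part (c) places the crossover to diffusion at $t=e^{\lambda/\xi+o(\lambda)}$. The next result concerns the prefactor.

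**Theorem 2.** For fixed $\gamma$ and even $\lambda$,

$$\limsup_{W\to\infty}\,e^{\lambda/\xi}D\le\frac{2\gamma\lambda}{\mathcal S_{\lambda/2}^2},\qquad \mathcal S_m=\prod_{i=1}^m|2\sin\pi\beta i| .$$

The Sudler product $\mathcal S_m$ is bounded below by a positive constant, and is of order $m$ when $m+1$ is a Fibonacci number [19]. At strong potential the prefactor is therefore $O(\lambda)$, and it is $O(1/\lambda)$ when $\lambda/2+1$ is a Fibonacci number. The estimate $D\sim\lambda^2e^{-\lambda/\xi}$ cannot hold with a constant independent of $W$.

### B. *Coupling to random sites*

**Theorem 3.** Let $\gamma>0$. If $W\le2$, transport is diffusive for every $p$. If $W>2$, it is diffusive for $p>p_c=1-2/W$, while for $p\le p_c$

$$\lim_{t\to\infty}\frac{\ln\bar R(t)}{\ln t}=\frac{\nu}{1+\nu},\qquad \nu=\frac{-\ln(1-p)}{\ln(W/2)}\le1 .$$

Neither the threshold nor the exponent depends on $\gamma$. For $W=4$, the value simulated in Ref. [7], $p_c=1/2$. The exponent is that of a classical chain with heavy-tailed resistances [20], as the resistor picture of Ref. [9] suggests.

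### C. *Classical picture as a variational bound*

Our upper bounds rest on the following inequality. It is a quantum analogue of the Dirichlet principle for nonreversible Markov chains [21]. Matrix norms are Hilbert-Schmidt norms.

**Lemma 1.** Let $f$ have finite support, and let $\hat f=\sum_sf(s)|s\rangle\langle s|$. Let $F$ be a bounded real symmetric operator with $[H,F]=B-B^T$, where $B=B\Pi$ is real. Then

$$\mathcal E(f)\le\|(F-\hat f)\Pi\|^2+\frac4{\gamma^2}\|B\|^2 . \tag{2}$$

*Proof.* Mean waiting times are finite (Appendix A), so $\varrho=\gamma\int_0^\infty e^{-iKt}\hat fe^{iK^\dagger t}dt$ is trace class. It satisfies $\varrho(s,s)=(Qf)(s)$ and

$$i[H,\varrho]+\tfrac\gamma2\{\Pi,\varrho\}=\gamma\hat f .$$

Taking the trace against $\varrho$ gives $\operatorname{tr}\Pi\varrho^2=\operatorname{tr}\hat f\varrho=\langle f,Qf\rangle$. Hence $\Xi=\Pi(\varrho-\hat f)$ obeys $\|\Xi\|^2=-\operatorname{tr}\hat f\Xi=\mathcal E(f)$.

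Taking the trace against $F$ gives $2\operatorname{Im}\operatorname{tr}B\Xi+\gamma\operatorname{Re}\operatorname{tr}F\Xi=0$. Therefore

$$\mathcal E(f)=\operatorname{Re}\operatorname{tr}\big[\big((F-\hat f)\Pi-2iB/\gamma\big)\Xi\big],$$

and the Cauchy-Schwarz inequality gives Eq. (2). ∎

As a first choice, let $F$ be diagonal, equal to $f$ on $S$ and to $[f(s_k)+f(s_{k+1})]/2$ inside gap $k$. Each gap contributes two entries of modulus $|d_k|/2$ to $B$, so

$$\mathcal E(f)\le\frac{2}{\gamma^2}\sum_kd_k^2 . \tag{3}$$

As a second choice, for $W>2$, let $F=\sum_\alpha F_\alpha|\psi_\alpha\rangle\langle\psi_\alpha|$. Then $B=0$ and

$$\mathcal E(f)\le\sum_{s\in S}\sum_\alpha\psi_\alpha(s)^2\,[F_\alpha-f(s)]^2 . \tag{4}$$

The minimum of the right side over $f$ is $1/\gamma$ times the Dirichlet form of the master equation of Ref. [7], whose rates are $\gamma\sum_s\psi_\alpha(s)^2\psi_{\alpha'}(s)^2$. In this sense that equation bounds the true transport from above at every $\gamma$.

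### D. *Derivation of the transport laws*

Suppose that $\mathcal E(f)\le\sum_kw_kd_k^2$ for a stationary sequence $w_k\in(0,\infty]$. Appendix B shows that transport is diffusive whenever $\mathbb E[1/Q_0]<\infty$, and that

$$\frac{\gamma\bar\ell}{\mathbb E[1/Q_0]}\le D\le\frac{\gamma\bar\ell}{\mathbb E[1/w_0]} . \tag{5}$$

For finite times, put $n=\lceil3\gamma t\rceil$. Let $r_0$ be the range of a single jump, defined in Appendix A. It is a constant for random coupling, and at most $C\lambda^3$ for equal spacing with $W\ge2$. Appendix B proves that, for $\gamma t\ge10$ and integer $r\ge1$,

$$\mathbb P\Big(\sum_{k=0}^{r-1}\frac1{Q_k}>\frac nr\Big)\le\frac18\quad\Longrightarrow\quad\bar R^2(t)\ge c\,(r/\bar\ell)^2-C\bar\ell r_0^2 . \tag{6}$$

Appendix C proves the matching upper bound. For $W>2$, $\varepsilon>0$, $q\ge2$ and all large $\ell$ with $\pi_\ell=\mathbb P(\ell_0=\ell)>0$,

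$$R^2(t)\le C_q\,\ell^6\Big[\frac{n\,e^{-(\Lambda-\varepsilon)\ell}}{\pi_\ell}+\frac{n^{2/q}}{\pi_\ell^2}\Big]+C\bar\ell r_0^2 . \tag{7}$$

Finally, Appendix D bounds the resistance of one gap.

**Lemma 2.** For every $\varepsilon>0$:

(i) For all $W$, $1/Q_0\le C_\varepsilon e^{2(\Lambda+\varepsilon)\ell_0}$.

(ii) For $W<2$, $1/Q_0\le C$.

(iii) For $W>2$, $1/Q_0\le C_\varepsilon e^{(\Lambda+\varepsilon)(\ell_{-1}+\ell_0+\ell_1)}$.

(iv) For $W>2$ and equal spacing, $\mathbb E[1/Q_0]\le C_\varepsilon e^{(\Lambda+\varepsilon)\lambda}$.

Part (i) is the cost of direct tunneling. Parts (iii) and (iv) halve the exponent by passing through a state near the middle of the gap. The difficulty is that a resonant state in a neighboring gap can force a node at the coupled site and close this channel. Exponentially rare phases matter here, because Eq. (5) involves the mean resistance.

*Proof of Theorem 1.* Diffusion, the upper bound on $D$, and parts (a) and (b) follow from Eqs. (3) and (5) with Lemma 2(i,ii).

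For the upper bound in (c), use Eq. (7) with $\ell=\lambda$ and $\pi_\ell=1$, and note that $n^{2/q}\le e^{2\Lambda\lambda/q}(1+ne^{-\Lambda\lambda})$ with $q$ arbitrary.

For the lower bound, Markov's inequality allows $r=\lfloor(n/8\mathbb E[1/Q_0])^{1/2}\rfloor$ in Eq. (6). Hence $C\lambda^9(1+\bar R^2)\ge1+t/\mathbb E[1/Q_0]$, an inequality that is trivial if $r=0$ or $\gamma t<10$. Lemma 2(iv) completes the proof. ∎

*Proof of Theorem 2.* Let $\lambda=2m$ and $v_x=2\cos(2\pi\beta x+\phi)$. For almost every $\phi$ the $v_x$ are distinct. Label the eigenvectors $\chi_y$ of $H$ restricted to $(s_{k-1},s_{k+2})$ by the sites $y$, so that their eigenvalues are ordered like the $v_y$. Define

$$F_k=\sum_{y>s_k+m}|\chi_y\rangle\langle\chi_y|+\sum_{x\ge s_{k+2}}|x\rangle\langle x|,$$

and use $F=\sum_kd_kF_k$ in Lemma 1.

The matrix $A_k=(F_k-\mathbf 1_{x\ge s_{k+1}})\Pi$ has nonzero columns only at $s_k$ and $s_{k+1}$. The matrix $B_k$ associated with $[H,F_k]$ has them only at $s_{k-1}$ and $s_{k+2}$. So we may take $w_k=2\|A_k\|^2+8\|B_k\|^2/\gamma^2$.

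As $g\to\infty$, nondegenerate perturbation theory gives $|\chi_y(x)|\sim\prod_{y<x'\le x}|g(v_{x'}-v_y)|^{-1}$ for $x>y$, and similarly for $x<y$. Thus $\|B_0\|^2=O(g^{2-3\lambda})$, while $\|A_0\|^2$ is dominated by $\chi_m(\lambda)^2$. Hence $g^\lambda w_0\to2/U^2$, where

$$U=\prod_{i=1}^m|v_{m+i}-v_m|=\mathcal S_m\prod_{i=1}^m\big|2\sin(\phi+\pi\beta(2m+i))\big| .$$

Since $\ln|2\sin|$ has zero mean, Jensen's inequality gives $\mathbb EU^2\ge\mathcal S_m^2$. Equation (5) and Fatou's lemma give the claim. ∎

*Proof of Theorem 3.* For $W\le2$, Lemma 2(i) gives $\mathbb E[1/Q_0]<\infty$.

For $W>2$ we have $1-p=e^{-\nu\Lambda}$, so Lemma 2(iii) gives $\mathbb E\,Q_0^{-\nu'}<\infty$ for every $0<\nu'<\nu$. If $p>p_c$, then $\nu>1$ and transport is diffusive.

If $\nu\le1$, subadditivity of $x^{\nu'}$ bounds the probability in Eq. (6) by $Cr^{1+\nu'}n^{-\nu'}$. We may therefore take $r$ of order $n^{\nu'/(1+\nu')}$, which gives the lower bound on the exponent. For the upper bound, take $\ell=\lceil\ln n/((1+\nu)\Lambda)\rceil$ in Eq. (7), where $\pi_\ell=p(1-p)^{\ell-1}$. The exponents of $n$ in both terms tend to $2\nu/(1+\nu)$ as $\varepsilon\to0$ and $q\to\infty$. ∎

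## IV. Discussion

Sparse dephasing turns the localization transition into a transition of the diffusion constant. Below $W=2J$ it grows linearly with the spacing, and above $W=2J$ it decays at exactly the rate $1/\xi$. The classical master equation gives the correct rate because it is an upper bound, and because interference closes the central channels of a gap too rarely to raise the exponential rate of the mean resistance.

The results have definite limits. They concern averages over the phase and the coupled sites. At $W=2J$ we show only that $D$ is subexponential and at most linear in $\lambda$. At $p=p_c$ the exponent is $1/2$, but we do not decide whether $D>0$. Theorem 2 bounds the prefactor only from above and only at strong potential. It suggests that the prefactor depends on the arithmetic of $\lambda$, and finding it at finite $W$ is a natural next problem.

## Appendix A: Range and duration of a jump

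We show that $\sum_{s\in S}Q(x,s)=1$ for every $x$, almost surely, and that

$$\mathbb E\sum_{s\in S,\,|s|>r}Q(0,s)\le Ce^{-r/r_0},\qquad \mathbb E\sum_{|x|>r}Q(x,0)\le C\bar\ell e^{-r/r_0},\qquad \mathbb E\sum_xQ(x,0)=\bar\ell . \tag{A1}$$

The last identity says that the mean waiting time $\mathbb E\int_0^\infty\|e^{-iKt}|0\rangle\|^2dt$ equals $\bar\ell/\gamma$.

*Barriers.* Put $P_k=P(s_k,s_{k+1})$. A gap of length one has $P_k=1$.

For equal spacing, $P_k$ is a trigonometric polynomial in $\phi+2\pi\beta\lambda k$ of degree $\lambda-1$, whose top coefficient has modulus $g^{\lambda-1}$. By Bernstein's inequality, its modulus is at least $g^{\lambda-1}/2$ on an arc of length $1/\lambda$. Since $\operatorname{dist}(q\lambda\beta,\mathbb Z)\ge c/(q\lambda)$, the number $\lambda\beta$ has a continued-fraction denominator between $6\pi\lambda$ and $C\lambda^2$. Hence, for every complex $E$, any $C\lambda^2$ consecutive gaps include one with $|P_k|\ge g^{\lambda-1}/2$.

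*Boundedness of $G$.* In the upper half-plane, $\frac\gamma2\sum_s|G(s,x)|^2\le\operatorname{Im}G(x,x)$, so $|G(s,s')|\le2/\gamma$ on $S$. In a gap away from $x$, the function $u=G(\cdot,x)$ obeys

$$u(s_{k+1})=P_k\,u(s_k+1)-P(s_k+1,s_{k+1})\,u(s_k). \tag{A2}$$

For $x\in S$ and bounded $E$, a barrier therefore bounds $u$ at two adjacent sites, and the recursion bounds it at any given site. By symmetry of $G$, the argument then applies to every $x$. So each entry of $G$ is bounded in the upper half-plane. In particular, the Herglotz function $G(x,x)$ has no singular part, and $\int\operatorname{Im}G(x,x)\,dE=\pi$.

*Decay of the flux.* For real $E$ and $y\ge x$, the flux $2\operatorname{Im}[\overline{u(y)}u(y+1)]$ is nonnegative. It has a constant value $I_k$ in gap $k$ and drops by $\gamma|u(s)|^2$ at each $s\in S$. For $s_k>x$, Eq. (A2) gives

$$|P_k|I_k\le|u(s_k)|^2+|u(s_{k+1})|^2=(I_{k-1}-I_{k+1})/\gamma .$$

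Since $I_{k+1}\le I_k$, we obtain $I_{k+1}\le I_{k-1}/(1+\gamma|P_k|)$. The same holds to the left of $x$. The flux therefore vanishes at infinity, and $\gamma\sum_s|G(s,x)|^2=2\operatorname{Im}G(x,x)$. Integrating over $E$ gives $\sum_sQ(x,s)=1$.

Counting nonadjacent barriers also gives $\mathbb E\sum_{|s-x|>r}Q(x,s)\le Ce^{-r/r_0}$. For equal spacing $r_0$ is finite, and $r_0\le C\lambda^3$ if $g\ge1$. For random coupling $r_0\le C$, because disjoint pairs of neighboring sites are coupled independently with probability at least $p^2$. Shifting the origin from $x$ to $s$ gives the last two statements in Eq. (A1).

## Appendix B: From jumps to transport

The shift $s_0\to s_1$ of the environment $(\phi,S)$ preserves its law and is ergodic. Indeed, it is an irrational rotation for equal spacing, and a first-return map of the product of a rotation and a Bernoulli shift for random coupling. Since $Q$ is symmetric and $Q_k>0$, the environment seen from $Y_n$ is a stationary, reversible and ergodic chain.

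Let $n_t$ be the number of jumps up to time $t$. Then $n_t/t\to\gamma/\bar\ell$ almost surely. The jump rate never exceeds $\gamma$, so $\mathbb P(n_t\ge k)\le(e/3)^k$ for $k\ge3\gamma t$.

*The last flight.* Let $X_t$ be the position measured at time $t$, and let $\varphi_t=e^{-iKt}|0\rangle$. Conditioning on the last jump gives

$$\mathbb E(X_t-Y_{n_t})^2=\mathbb E\sum_xx^2|\varphi_t(x)|^2+\gamma\int_0^t\!du\;\mathbb E\sum_{s,x}p_{t-u}(s)\,(x-s)^2|\langle x|e^{-iKu}|s\rangle|^2 .$$

In the second term, shift the origin to $s$ and sum over starting points. Equation (1) preserves the identity operator, so this term is at most $\mathbb E\sum_xx^2Q(x,0)$. For the first term, integrating $\partial_t|\varphi_t(x)|^2$ from $t$ to $\infty$ gives $|\varphi_t(x)|^2\le C\sum_{|y-x|\le1}Q(y,0)$. Thus

$$\mathbb E(X_t-Y_{n_t})^2\le C\bar\ell r_0^2 . \tag{B1}$$

*Moments.* Let $f$ have stationary increments $d_k$, with $f(0)=0$. Let $b_f(s)=\sum_{s'}Q(s,s')[f(s')-f(s)]$ be its drift. Then $2f(Y_k)+b_f(Y_k)-b_f(Y_0)$ is a sum of forward martingale increments minus a sum of backward ones [22]. The Burkholder and Doob inequalities give, for $q=2,4$,

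$$\big\|\max_{k\le n}|f(Y_k)|\big\|_q\le C\sqrt n\,\|f(Y_1)\|_q . \tag{B2}$$

For $n=\lceil3\gamma t\rceil$ we also have

$$\mathbb E[Y_{n_t}^2;\,n_t>n]\le\sum_{k>n}\|Y_k\|_4^2\,(e/3)^{k/2}\le Cr_0^2 . \tag{B3}$$

*Proof of Eq. (5).* We use the invariance principle for reversible ergodic chains [23]. It states that, if $f(Y_1)$ is square integrable, $f(Y_{\lfloor nu\rfloor})/\sqrt n$ converges in law to a Brownian motion with variance

$$\sigma_f^2=\inf_\chi\,\mathbb E\,[f(Y_1)+\chi(Y_1)-\chi(0)]^2 .$$

Here $\chi(s)$ ranges over bounded functions of the environment seen from $s$. Write $\sigma^2$ for the case $f(s)=s$.

By the law of large numbers for $n_t$ and Eq. (B1), $X_t/\sqrt t$ tends to a Gaussian of variance $2D=\gamma\sigma^2/\bar\ell$. Equations (B1)–(B3), with $q=4$, give uniform integrability, so $R^2(t)/t\to2D$.

For the lower bound, keep only nearest-neighbor jumps. Since $\mathbb E[\ell_0+\chi(s_1)-\chi(0)]=\bar\ell$, Cauchy-Schwarz gives $\sigma^2\ge2\bar\ell^2/\mathbb E[1/Q_0]$.

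For the upper bound, first extend $\mathcal E(f)\le\sum_kw_kd_k^2$ to any $f$ with finitely many nonzero $d_k$. To do so, cancel the total increment by many small distant steps and use Fatou's lemma. Now truncate a stationary sequence $d_k$ to $0\le k<k_0$, average, divide by $k_0$, and let $k_0\to\infty$. This gives

$$\mathbb Ef(Y_1)^2\le2\,\mathbb E[w_0d_0^2]. \tag{B4}$$

If $\mathbb Ed_0=\bar\ell$, then $f(s)/s\to1$, so $\sigma^2=\sigma_f^2\le2\mathbb E[w_0d_0^2]$. Taking $d_0$ proportional to $1/w_0$, with a cutoff that is then removed, finishes the proof.

*Proof of Eq. (6).* Let $\Omega=\sum_{k=0}^{r-1}1/Q_k$ and $\Gamma(s)=\sum_{j\ge0}(1-1/n)^jQ^j(0,s)$. Then $\Gamma(s)\le\Gamma(0)$, $\sum_s\Gamma(s)=n$ and $\mathcal E(\Gamma)\le2\Gamma(0)$.

Some $1\le k\le r$ has $\Gamma(s_k)\le n/r$, and $[\Gamma(0)-\Gamma(s_k)]^2\le\Omega\,\mathcal E(\Gamma)$. Hence $\Gamma(0)\le2n/r+8\Omega$, which is at most $10n/r$ when $\Omega\le n/r$. In that case the expected number of visits to any site in $n$ steps is at most $4\Gamma(0)\le40n/r$.

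The events $\Omega>n/r$ and $n_t>n$ each have probability at most $1/8$. So the expected time in $[0,t]$ that $Y_{n_u}$ spends in $\{s_k:|k|\le r'\}$ is at most

$$\frac t4+\frac{40n}{r}\,(2r'+1)\,\frac{\bar\ell}\gamma .$$

This is at most $t/2$ if $2r'+1\le r/(640\bar\ell)$. The time average of $\mathbb EY_{n_u}^2$ is then at least $r'^2/2$, and Eq. (B1) gives Eq. (6). For $r\le C\bar\ell$ that equation is trivial.

## Appendix C: Resonances and weak links

Let $W>2$, fix a small $\varepsilon$, and let $N$ be large depending on $\varepsilon$. Put

$$b=\lfloor N^{1/4}\rfloor,\qquad \Delta=e^{-N^{1/3}},\qquad \Lambda'=\Lambda-20\varepsilon .$$

Given a point $x_0$, let $k_*$ minimize $|\sin(\phi+\pi\beta k)|$ over the integers with $|k-2x_0|\le10N$, and let $\kappa$ be the minimum. Every other $k$ in this range gives at least $c/N$. A small $\kappa$ means that the potential is nearly symmetric under $x\to k_*-x$ [24]. The next two steps adapt the interpolation method of Jitomirskaya [2].

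*Interpolation.* Let $\mathcal I$ be a union of at most two integer intervals, with $A+1$ elements in all. Suppose that $|a+a'+A+1-2x_0|\le10N$ for all $a,a'\in\mathcal I$. Then, for every $E$,

$$\max_{a\in\mathcal I}|P(a,a+A+1)|\ge\kappa'g^Ae^{-C\ln^2N}. \tag{C1}$$

Here $\kappa'=\kappa$ if $a+a'+A+1=k_*$ for some $a\ne a'$ in $\mathcal I$, and $\kappa'=1$ otherwise.

Indeed, by reflection symmetry, $P(a,a+A+1)$ is a polynomial of degree $A$ in $z_a=2\cos(\phi+\pi\beta(2a+A+1))$, with leading coefficient $g^A$. Lagrange's formula gives

$$g^A=\sum_a\frac{P(a,a+A+1)}{\prod_{a'\ne a}(z_a-z_{a'})},$$

where

$$|z_a-z_{a'}|=|2\sin\pi\beta(a-a')|\,|2\sin(\phi+\pi\beta(a+a'+A+1))| .$$

The function $\max(\ln|2\sin\pi\theta|,\ln(c/N))$ has nonnegative mean and variation $O(\ln N)$. By Koksma's inequality, its sum over any golden-rotation orbit of length $O(N)$ is at least $-C\ln^2N$. The truncation affects only the factor with index $k_*$. This proves Eq. (C1).

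*Regular sites.* Call $x$ *regular* at $E$ if

$$|P(y-4b-1,y+4b+1)|\ge e^{(\Lambda-\varepsilon)(8b+1)}$$

for some center $y$ with $|y-x|\le3b$. Otherwise call it *singular*.

Let $E$ be within $2\delta$ of $\Sigma$, and let $u$ solve $Hu=Eu$ in such a box. Cramer's rule and (F1) give $|u(x)|\le e^{-\Lambda'|x-x'|}|u(x')|$ for one of the two boundary sites $x'$. Now suppose that $Hu=Eu$ inside an interval whose sites farther than $8b$ from its ends are all regular. Iteration gives

$$|u(x)|\le\max_{x'}e^{-\Lambda'|x-x'|}|u(x')|, \tag{C2}$$

where $x'$ runs over the sites of the closed interval within $8b$ of an end.

**Lemma 3.** Let $x,x'$ be within $2N$ of $x_0$, with $|x-x'|>6b$. Suppose they are singular at bounded energies that differ by at most $6\Delta$. Then $|x+x'-k_*|\le6b$ and $\kappa\le e^{-\varepsilon b}$.

*Proof.* The energy shift changes the determinants by at most $C^b\Delta\ll1$. The two windows of allowed centers are disjoint, so we may assume that $k_*/2$ is not in the window of $x'$. Take $5b+1$ consecutive centers from that window. Take $3b+1$ consecutive centers from the window of $x$, all on one side of $k_*/2$.

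Equation (C1) with $A=8b+1$ forces $\kappa'\le e^{-\varepsilon b}$. So two distinct chosen centers sum to $k_*$, and by construction they come from different windows. ∎

*Weak links.* Fix a large $\ell$. Call a site $x_0$ *good* if its $\kappa$ exceeds $e^{-N^{1/5}}$ for every $N\ge\ell/3$. *Select* gap $k$ if $\ell_k=\ell$ and its midpoint $s_k+\lfloor\ell/2\rfloor$ is good.

Let $y_\alpha$ be a site where $|\psi_\alpha|$ is maximal. Such a site is singular for all large $N$. Suppose that a selected midpoint separates $y_\alpha$ from $s\in S$, and put $N=|s-y_\alpha|\ge\ell/2-1$. By Lemma 3, all sites within $N-7b$ of $s$ are regular. Equation (C2) gives $|\psi_\alpha(s)|\le e^{-(\Lambda-21\varepsilon)N}|\psi_\alpha(y_\alpha)|$, and hence

$$\sum_{\alpha:\,y_\alpha=y}\psi_\alpha(s)^2\le e^{-2(\Lambda-21\varepsilon)|s-y|}.$$

Let $f$ be a step function on $\mathbb Z$ with steps only at selected midpoints, and take $F_\alpha=f(y_\alpha)$ in Eq. (4). By Cauchy-Schwarz, $[f(y)-f(s)]^2$ is at most $|y-s|$ times the sum of $d_k^2$ over the steps between $y$ and $s$. We may therefore take $w_k=\infty$ on unselected gaps, and on selected gaps

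$$w_k=\sum_{N\ge\ell/2-1}2N^2e^{-2(\Lambda-21\varepsilon)N}\le e^{-(\Lambda-22\varepsilon)\ell}. \tag{C3}$$

*Distance between weak links.* Let $Z(s)$ be the distance from $s$ to the next selected midpoint on its right. Consider the window $(0,u]$ with $u\ge\ell^3$.

Integers $k$ with $|\sin(\phi+\pi\beta k)|\le e^{-N^{1/5}}$ are at least $ce^{N^{1/5}}$ apart, and each prevents $O(N)$ sites from being good. So the scales $\ell/3\le N\le u^{1/4}$ spoil at most $\sum_NCN(1+ue^{-N^{1/5}})\le u/(5\ell)$ sites of the window. Larger scales spoil none, except with probability $Ce^{-cu^{1/20}}$.

Outside this event, a progression of step $2\ell$ in the window contains at least $cu/\ell$ good sites. For equal spacing, take a progression of midpoints. For random coupling, each site of the progression is independently the midpoint of a gap of length $\ell$, with probability $p\pi_\ell$. In both cases

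$$\mathbb P(Z>u)\le e^{-cu\pi_\ell/\ell}+Ce^{-cu^{1/20}},\qquad\text{so}\qquad\|Z\|_q\le C_q\ell^3/\pi_\ell .$$

*Proof of Eq. (7).* Take $f(s)=s+Z(s)-Z(0)$. Its increment $d_0$ vanishes unless gap $0$ is selected, and then $0\le d_0\le\ell+Z(s_1)$. Since $Z(s_1)$ is independent of $\ell_0$, we get $\mathbb Ed_0^2\le C\ell^6/\pi_\ell$.

Equations (B2), (B4) and (C3) bound $\mathbb E\max_{k\le n}f(Y_k)^2$ by the first term of Eq. (7), after renaming $\varepsilon$. By stationarity,

$$\mathbb E\max_{k\le n}[Y_k-f(Y_k)]^2\le4(n+1)^{2/q}\|Z\|_q^2,$$

which gives the second term. Equations (B1) and (B3) supply the last.

## Appendix D: Resistance of a single gap

We prove Lemma 2. Write $\ell=\ell_0$ and $\ell_\pm=\ell_{\pm1}$. Let $m_-$ be the diagonal Green's function at $-1$ of $K$ restricted to $x\le-1$. Define $m_+$ in the same way at $\ell+1$. With $\eta_\pm=m_\pm+i\gamma/2$, the Schur complement gives

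$$1/G(0,\ell)=P(-1,\ell+1)-\eta_-P(0,\ell+1)-\eta_+P(-1,\ell)+\eta_-\eta_+P(0,\ell).$$

Let $\|M\|^2$ be the sum of the squares of these four determinants, and put $\mathcal T=1/(\|M\|^2+2)$. Then

$$Q_0\ge c\int\frac{\mathcal T(E)\,dE}{(1+|m_-|)^2(1+|m_+|)^2}. \tag{D1}$$

The $m_\pm$ are Stieltjes transforms of probability measures. By Kolmogorov's weak-type inequality, the set where $|m_\pm|>u$ has measure at most $C/u$. Restricting Eq. (D1) to $\Sigma_\delta$ and using (F1) proves (i). By (F2), for $W<2$ we have $\mathcal T\ge c$ on a fixed set of positive measure, which proves (ii).

From now on $W>2$. We use the notation of Appendix C with $N=\ell_-+\ell+\ell_+$ and $x_0=\ell/2$. Bounded $N$ is covered by (i). We write $X\lesssim X'$ if $X\le e^{C\varepsilon N}X'$ for large $N$, with $C$ independent of $\varepsilon$.

*Step 1: the channel through a site.* We compare $\mathcal T$ with a local density of states, in the spirit of Ref. [25]. Let $G^\circ$ be the Green's function of $H$ on $[0,\ell]$ with $-i$ added at both ends. Put

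$$u_-(x)=P(-1,x)-iP(0,x),\qquad u_+(x)=P(x,\ell+1)-iP(x,\ell).$$

Then $G^\circ(x,y)=u_-(x)u_+(y)G^\circ(0,\ell)$ for $x\le y$. Also $|G^\circ(0,\ell)|^2=\mathcal T$, because transfer matrices have unit determinant. The probability measure $\mu_x=\pi^{-1}\operatorname{Im}G^\circ(x,x)\,dE$ satisfies

$$\operatorname{Im}G^\circ(x,x)=|G^\circ(x,0)|^2+|G^\circ(x,\ell)|^2=(|u_-|^2+|u_+|^2)\,\mathcal T\le|u_+|^2 . \tag{D2}$$

The inequality follows from $|u_-|^2\mathcal T\le|G^\circ(x,x)|=|u_-u_+|\sqrt{\mathcal T}$. By (F1), (D1) and (D2),

$$\mu_x\{E\in\Sigma_\delta:\ |m_\pm|\lesssim1\}\ge\tfrac12\quad\Longrightarrow\quad1/Q_0\lesssim g^{\,\ell+|2x-\ell|}. \tag{D3}$$

Let $\varepsilon N\le x\le\ell-\varepsilon N$. Call $E$ *typical* if $E\in\Sigma_\delta$, $x$ is singular at $E$, and $\operatorname{Im}G^\circ(x,x)\ge1/N$. Typical energies have $\mu_x$-measure $1-o(1)$, uniformly in $\phi$, for three reasons.

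* At bounded times, the Fourier transform of $\mu_x$ approaches $\langle x|e^{-iHt}|x\rangle$, since the power series agree up to order $\varepsilon N$. Hence $\mu_x(\Sigma_\delta)\to1$.
* Apply the decay at a regular site to $G^\circ(\cdot,0)$ and $G^\circ(\cdot,\ell)$. The energies in $\Sigma_\delta$ at which $x$ is regular then have mass at most $e^{-2\Lambda'b}\sum_y\mu_y(\mathbb R)=o(1)$.
* The last condition removes mass $O(1/N)$ from $\Sigma_\delta$.

*Step 2: states in the neighboring gaps.* Let $G_D$ be the Green's function of $H$ on the left gap. Another Schur complement, with the bound $2/\gamma$ on the diagonal Green's function at a coupled site, gives

$$|m_-|\le|G_D(-1,-1)|+\tfrac2\gamma|G_D(-1,1-\ell_-)|^2 . \tag{D4}$$

If $\ell_-=1$, then $|m_-|\le2/\gamma$. So $|m_-|\lesssim1$ unless the left gap has an eigenvalue within $\Delta$ of $E$. The right side is treated in the same way.

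Put $h=\lfloor\sqrt N\rfloor$. The *edge energies* are the eigenvalues of $H$ on the first or last $h-1$ sites of either neighboring gap. For a neighboring gap shorter than $3h$, take all its eigenvalues instead. Call $x$ *admissible* if it is regular at every energy within $3\Delta$ of an edge energy. By Lemma 3, each edge energy excludes $O(b)$ sites, so all but $O(N^{3/4})$ sites are admissible.

Let $x$ be admissible and $E$ typical. Suppose the left gap has a normalized eigenfunction $\psi$ whose energy $E'$ is within $\Delta$ of $E$. Then $E'$ is at least $\Delta$ from every edge energy. Hence $\ell_-\ge3h$ and $|\psi(-1)|\le|\psi(-h)|/\Delta$.

If the part $(-a,0)$ of the gap contains no site singular at $E'$, Eq. (C2) gives

$$|\psi(-h)|\le\max\big(C^be^{-\Lambda'(h-8b)}|\psi(-1)|,\ e^{-\Lambda'(a-h-8b)}\big).$$

The first entry is smaller than $\Delta|\psi(-1)|$, so it cannot be the maximum. Therefore

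$$|\psi(-1)|\le\Delta^{-1}e^{-\Lambda'(a-h-8b)}. \tag{D5}$$

The same holds at the other end of the gap. If the gap had no singular site, Eqs. (D5) and (C2) would contradict $\|\psi\|=1$. By Lemma 3, all its singular sites lie within $6b$ of the mirror image $k_*-x$.

We conclude that $|m_\pm|\lesssim1$ at all typical energies, unless $k_*-x$ lies within $6b$ of the corresponding neighboring gap.

*Step 3: proof of (iii).* Reflecting the chain if necessary, assume $k_*\le\ell$. Then $k_*-x\le\ell-\varepsilon N$, so $|m_+|\lesssim1$. The mirror image is at $-j$, where $j=x-k_*$. Let $j_0=\ell/2-k_*$.

If $\ell_->\ell-4\varepsilon N$, part (i) already gives $1/Q_0\lesssim g^N$. Otherwise, a shift of $x$ from $\ell/2$ by at most $\ell_-/2+O(N^{3/4})$ reaches an admissible site with $j\notin[-6b,\ell_-+6b]$. Equation (D3) then gives $1/Q_0\lesssim g^{\ell+\ell_-}$. This proves (iii).

*Step 4: proof of (iv).* Now $\ell_\pm=\ell=\lambda$. Put $\zeta=\min(\lambda/3,\Lambda^{-1}\ln(1/\kappa))$. We claim that

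$$1/Q_0\lesssim g^{\lambda+\zeta}. \tag{D6}$$

This implies (iv), because

$$\mathbb E\,g^\zeta\le\sum_{|k-\lambda|\le10N}\mathbb E\min\big(g^{\lambda/3},|\sin(\phi+\pi\beta k)|^{-1}\big)\le C\lambda^2 .$$

If $j_0\le\zeta/2$, choose an admissible $x=\lambda/2-\max(j_0,0)-O(N^{3/4})$ with $j<-6b$. Equation (D3) gives the claim.

If $j_0>\zeta/2$, choose an admissible $x=\lambda/2+\zeta/2+C_1\varepsilon N+O(N^{3/4})$ with $j\ge\zeta+C_1\varepsilon N$. The constant $C_1$ is fixed below. By Eq. (D5), every $\psi$ as in Step 2 satisfies

$$|\psi(-1)|\lesssim g^{-j},\qquad|\psi(1-\lambda)|\lesssim g^{\,j-\lambda}. \tag{D7}$$

Put $j'=\min(j,\lambda/2)$. Call a typical $E$ *blocked* if it is within $g^{-2j'}e^{-\varepsilon N}$ of an eigenvalue of the left gap. At unblocked typical energies, Eqs. (D4) and (D7) and the spectral expansion of $G_D$ give $|m_-|\lesssim1$. By Eq. (D3), it remains to show that blocked energies have $\mu_x$-measure $o(1)$.

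*Case $j\ge\lambda-x$.* Then $j'\ge\lambda-x$. By Eq. (D2) and (F1), the blocked set has measure at most

$$C_\varepsilon\lambda\,g^{-2j'}e^{-\varepsilon N}e^{2(\Lambda+\varepsilon)(\lambda-x)}=o(1).$$

*Case $j<\lambda-x$.* Then $j<\lambda/2$ and $\zeta<\lambda/3$, so $\kappa=g^{-\zeta}$. We show that no energy is blocked. Suppose that $E$ is. By Eq. (D7), the corresponding $\psi$, extended by zero, obeys $\|(H-E)\psi\|\lesssim g^{-j}$.

A second approximate eigenfunction is $u=G^\circ(\cdot,x)$, extended by zero outside $[0,\lambda]$. By Lemma 3, all singular sites in $[0,\lambda]$ are within $6b$ of $x$. The boundary condition gives $|u(y)|\le C^b|u(0)|$ for $0\le y\le8b$, and flux conservation gives $|u(0)|^2\le|u(h)u(h+1)|$. The argument leading to Eq. (D5) therefore yields $|u(0)|\lesssim g^{-x}\|u\|$, and likewise $|u(\lambda)|\lesssim g^{x-\lambda}\|u\|$.

Since $E$ is typical, $|u(0)|^2+|u(\lambda)|^2\ge1/N$. It follows that

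$$\|(H-E)u\|\le1+2|u(0)|+2|u(\lambda)|\lesssim g^{-j}\|u\| .$$

Now take $A=2\lambda$ and $\mathcal I=[-2\lambda-1,-1]$. Each box $(a,a+A+1)$ with $a\in\mathcal I$ contains the support of $\psi$ or of $u$. It therefore has an eigenvalue at distance $\lesssim g^{-j}$ from $E$. Factor its determinant over eigenvalues and compare with the determinant at $E+i\delta$. By (F1), $|P(a,a+A+1)|\lesssim g^{A-j}$.

Equation (C1) then gives $g^{-\zeta}=\kappa\lesssim g^{-j}$, with an implied constant independent of $C_1$. For large $C_1$ this contradicts $j\ge\zeta+C_1\varepsilon N$. This proves Eq. (D6). Since $\varepsilon$ is arbitrary, Lemma 2 follows. ∎

## References

[1] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980); P. G. Harper, Proc. Phys. Soc. A **68**, 874 (1955).

[2] S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

[3] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017); K. Agarwal, S. Gopalakrishnan, M. Knap, M. Müller and E. Demler, Phys. Rev. Lett. **114**, 160401 (2015).

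[4] J. Schenker, Commun. Math. Phys. **339**, 859 (2015); J. Fröhlich and J. Schenker, J. Math. Phys. **57**, 023305 (2016).

[5] A. V. Thomas, S. Banerjee and T. Mishra, arXiv:2611.26082.

[6] T. L. M. Lezama and Y. Bar Lev, SciPost Phys. **12**, 174 (2022).

[7] D. S. Bhakuni, T. L. M. Lezama and Y. Bar Lev, arXiv:2307.06373.

[8] C. Ong, T. L. M. Lezama, R. Moessner and M. Haque, arXiv:2612.22596.

[9] S. R. Taylor and A. Scardicchio, Phys. Rev. B **103**, 184202 (2021).

[10] X. Turkeshi, D. Barbier, L. F. Cugliandolo, M. Schirò and M. Tarzia, SciPost Phys. **12**, 189 (2022).

[11] M. Zilly, O. Ujsághy, M. Woelki and D. E. Wolf, arXiv:1111.6014.

[12] J. Dalibard, Y. Castin and K. Mølmer, Phys. Rev. Lett. **68**, 580 (1992).

[13] J. L. D'Amato and H. M. Pastawski, Phys. Rev. B **41**, 7411 (1990); X. Turkeshi and M. Schirò, arXiv:2106.13180; T. Jin, J. S. Ferreira, M. Filippone and T. Giamarchi, arXiv:2106.14765.

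[14] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).

[15] A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).

[16] S. Jitomirskaya and I. Krasovsky, Math. Res. Lett. **9**, 413 (2002).

[17] A. Avila, B. Fayad and R. Krikorian, Geom. Funct. Anal. **21**, 1001 (2011).

[18] M. Žnidarič, J. Stat. Mech. L05002 (2010).

[19] S. Grepstad, L. Kaltenböck and M. Neumüller, arXiv:1810.02301; P. Verschueren and B. Mestel, arXiv:1411.2252.

[20] S. Alexander, J. Bernasconi, W. R. Schneider and R. Orbach, Rev. Mod. Phys. **53**, 175 (1981); K. Kawazu and H. Kesten, J. Stat. Phys. **37**, 561 (1984).

[21] A. Gaudillière and C. Landim, Probab. Theory Relat. Fields **158**, 55 (2014).

[22] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[23] A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, J. Stat. Phys. **55**, 787 (1989); C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).

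[24] S. Jitomirskaya and B. Simon, Commun. Math. Phys. **165**, 201 (1994); S. Jitomirskaya and W. Liu, arXiv:1802.00781.

[25] R. Carmona, J. Funct. Anal. **51**, 229 (1983); L. Bruneau, V. Jakšić, Y. Last and C.-A. Pillet, arXiv:1504.07285.
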